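\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage{hyperref}

\newcommand{\X}{\mathscr X}
\newcommand{\W}{\mathscr W}
\newcommand{\calM}{\mathcal M}
\newcommand{\Res}{\prod\nolimits_{K'|K}}
\newcommand{\Dil}{\prod\nolimits^{\mathrm{dil}}_{R'|R}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Galois descent for semi-affinoid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fantini and Turchetti that recovers a non-archimedean analytic space from the Galois-fixed locus of the dilated Weil restriction of a model of its base change.
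The proof compares points with values in affinoid algebras, and rests on the formula for the size of the largest root of a polynomial.
It treats all finite Galois extensions at once, so the original assumption of tame ramification can be dropped.
We also give a direct proof of the main application of the theorem, to tame forms of annuli.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete discretely valued field with valuation ring $R$.
A $K$-analytic space is semi-affinoid if it is the generic fiber of an affine special formal $R$-scheme; open and closed discs and annuli are the basic examples.
Suppose that a $K$-analytic space $X$ becomes semi-affinoid over a finite Galois extension $K'$ of $K$.
When $K'|K$ is tamely ramified, Fantini and Turchetti \cite[Theorem~5.1]{FT} showed how to recover $X$ from a model of $X\otimes_KK'$.
They attach to that model a formal $R$-scheme, its dilated Weil restriction, and prove that if the Galois action extends to it, then its fixed locus has generic fiber $X$.
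The purpose of this paper is to give a short proof of their theorem, valid for every finite Galois extension; see Theorem~\ref{thm:descent}.

The proof in \cite{FT} has several stages.
The generic fiber of the dilated Weil restriction is identified by exhausting a semi-affinoid space by affinoid domains and applying the representability and gluing theorems of Bertapelle \cite{Bertapelle} and Wahle \cite{Wahle}.
A second exhaustion shows that fixed loci commute with generic fibers.
The problem is then localized on $X$, and the extension is split into an unramified and a totally ramified part.
Finally the fixed locus is computed in coordinates, with a normal basis in the first case and with a root of a uniformizer in the second.
This last computation is the one that needs tameness.

We do not exhaust or glue any Weil restriction, split the extension, or compute a ring of coinvariants.
Instead we show that all the spaces in the theorem have the same points with values in an affinoid algebra.
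Two things have to be checked: what the points of the dilated Weil restriction are (Proposition~\ref{prop:weil}), and that Galois-invariant morphisms descend (Proposition~\ref{prop:morphisms}).
Both follow in a few lines from one classical identity, Lemma~\ref{lem:roots}.
Beyond the foundations of the theory, the only result quoted in the proof is that a finite affinoid covering of an affinoid space is refined by a rational one.

The ingredients have precedents, and our contribution is the short route through them.
The use of fixed loci of Weil restrictions comes from Edixhoven's work on N\'eron models \cite{Edixhoven}, which Wahle \cite{Wahle} adapted to adic spaces; for schemes, the identification of the generic fiber of such a locus by its functor of points is standard.
Characteristic polynomials were used to construct Weil restrictions of affinoid spaces in \cite{Bertapelle} and \cite{Wahle}, and our proof of Proposition~\ref{prop:weil} is their argument, applied to open and closed coordinates simultaneously.
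Proposition~\ref{prop:morphisms} is a known case of faithfully flat descent of morphisms (see \cite[\S4.2]{Conrad} for rigid spaces), of which we include an elementary proof.
Also closely related is Kappen's Galois descent for semi-affinoid algebras, obtained by taking invariants \cite[\S1.5]{Kappen}.
It takes place in the category of uniformly rigid spaces, and we do not use it.

The main application of the descent theorem in \cite{FT} is the triviality of forms of annuli with fixed branches, for a class of tame extensions.
Chapuis \cite{Chapuis} independently proved this for all tame Galois extensions, and in higher dimension, using graded reductions in the manner of Ducros \cite{Ducros} and Schmidt \cite{Schmidt}.
In Theorem~\ref{thm:annuli} we deduce the one-dimensional statement directly from Proposition~\ref{prop:morphisms}.
The argument is the averaging that underlies the graded Hilbert Theorem~90 of Schmidt and Chapuis, written without graded algebra.

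\medskip

The paper is organized as follows.
Section~\ref{sec:points} recalls the functor of points of a semi-affinoid space.
Weil restrictions are treated in Section~\ref{sec:weil} and fixed loci in Section~\ref{sec:fixed}.
The descent theorem is proved in Section~\ref{sec:descent}, and Section~\ref{sec:annuli} deals with annuli.

\subsection*{Notation}
We fix a uniformizer $\pi$ of $R$ and a finite Galois extension $K'|K$ of degree $m$, with group $G$, valuation ring $R'$, uniformizer $\varpi$, and residue field $k'$.
Analytic spaces are strictly analytic Berkovich spaces, and affinoid algebras are strict.
For a $K$-algebra $B$ and a $K$-analytic space $S$ we set $B'=B\otimes_KK'$ and $S'=S\otimes_KK'$, with $G$ acting through $K'$.
The projection $p\colon S'\to S$ is surjective and its fibers are the $G$-orbits, since for $s\in S$ the algebra $\mathscr H(s)\otimes_KK'$ is a product of fields permuted transitively by $G$.
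If $B$ is affinoid, $X(B)$ denotes the set of morphisms $\calM(B)\to X$ over the ground field of $X$.

\section{Points of semi-affinoid spaces}\label{sec:points}

This section collects the definitions and the standard facts that we need.
\medskip

A \emph{special $R$-algebra} is an algebra of the form
\[
A=R\{x_1,\dots,x_r\}[[x_{r+1},\dots,x_n]]/I,
\]
with the $(\pi,x_{r+1},\dots,x_n)$-adic topology.
It is noetherian and complete, so every finite $A$-module is complete and separated.
The \emph{generic fiber} $(\Spf A)^\beth$ is the closed analytic subspace defined by $I$ in the product of $r$ closed and $n-r$ open unit discs; see \cite[\S7.1]{deJong} or \cite[\S1]{Berkovich}.
A space of this form is \emph{semi-affinoid}, and $\Spf A$ is called a \emph{model} of it if $A$ is flat over $R$.

Let $B$ be a $K$-affinoid algebra.
By definition, a $B$-point of $(\Spf A)^\beth$ is a tuple $b\in B^n$ such that
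\begin{equation}\label{eq:bounds}
|b_i|\le1\ \text{ for }i\le r,\qquad |b_i|<1\ \text{ for }i>r
\end{equation}
at every point of $\calM(B)$, and $f(b)=0$ for all $f\in I$.
The two conditions in \eqref{eq:bounds} say that $b_i$ is power-bounded, respectively topologically nilpotent \cite[\S6.2.3]{BGR}.
They therefore hold exactly when $x_i\mapsto b_i$ defines a continuous homomorphism on the power series ring.
This gives the usual identification, functorial in $A$ and $B$,
\begin{equation}\label{eq:points}
(\Spf A)^\beth(B)=\Hom_R(A,B),
\end{equation}
where $\Hom_R$ denotes continuous $R$-algebra homomorphisms.

Morphisms of analytic spaces glue along admissible coverings by affinoid domains.
Hence a functorial bijection between points with values in affinoid algebras extends to points with values in all analytic spaces, and so comes from an isomorphism.

Finally, elements $g_1,\dots,g_N$ of $B$ with no common zero define a \emph{rational covering} of $\calM(B)$, formed by the affinoid domains
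\[
\big\{s\in\calM(B)\;\big|\;|g_l(s)|=\max\nolimits_\nu|g_\nu(s)|\big\},\qquad l=1,\dots,N.
\]
Every finite covering of $\calM(B)$ by affinoid domains is refined by a rational covering \cite[8.2.2/2]{BGR}.

\section{Weil restrictions}\label{sec:weil}

Here we recall the dilated Weil restriction and determine the points of its generic fiber.
\medskip

For a $K$-algebra $B$ and $b\in B'$, write
\[
\prod_{\sigma\in G}\big(T-\sigma(b)\big)=T^m+c_1(b)T^{m-1}+\dots+c_m(b).
\]
The coefficients lie in $(B')^G=B$.
This is the characteristic polynomial of multiplication by $b$ on the free $B$-module $B'$.

\begin{lemma}\label{lem:roots}
Let $B$ be a $K$-affinoid algebra, $b\in B'$, and $s\in\calM(B)$. Then
\[
\max_{s'\in p^{-1}(s)}|b(s')|=\max_{1\le j\le m}|c_j(b)(s)|^{1/j}.
\]
\end{lemma}

\begin{proof}
Fix $s'$ above $s$.
The left-hand side is $\rho=\max_\sigma|\sigma(b)(s')|$.
Up to sign, $c_j(b)$ is the $j$-th elementary symmetric function of the $\sigma(b)$, so $|c_j(b)(s)|\le\rho^j$.
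If $\rho>0$ and exactly $j$ elements $\sigma$ attain the maximum, then exactly one term of this symmetric function has absolute value $\rho^j$, and equality holds.
\end{proof}

The \emph{Weil restriction} $\Res Y$ of a $K'$-analytic space $Y$ is the functor $S\mapsto\Hom_{K'}(S',Y)$ on $K$-analytic spaces, or the space that represents it.
Suppose that $Y$ is the generic fiber of $\X'=\Spf(P/I)$, where
\[
P=R'\{x_1,\dots,x_r\}[[x_{r+1},\dots,x_n]].
\]
The dilated Weil restriction of $\X'$ is built in \cite[\S3]{FT} by expanding each $x_i$ in a basis, allowing its coordinates to be as large as $|\pi|^{-\lambda}$ for a large integer $\lambda$, and bounding the coefficients of its characteristic polynomial.
We spell this out.

Let $e_1,\dots,e_m$ be a basis of $R'$ over $R$, and let $e_1^*,\dots,e_m^*\in K'$ be the dual basis for the trace form.
Fix any integer $\lambda\ge0$ such that $\pi^\lambda e_a^*\in R'$ for all $a$.
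Take variables $w_{ia}$ and $z_{ij}$, for $1\le i\le n$ and $1\le a,j\le m$, and set
\[
Q=\frac{R\big\{(w_{ia}),(z_{ij})_{i\le r}\big\}\big[\big[(z_{ij})_{i>r}\big]\big]}{\big(\pi^{\lambda j}z_{ij}-c_j(\sum_ae_aw_{ia})\big)_{i,j}},
\qquad
\xi_i=\pi^{-\lambda}\sum_ae_aw_{ia}\in Q\otimes_RK'.
\]
Since $c_j$ is homogeneous of degree $j$, the relations say that $z_{ij}=c_j(\xi_i)$ once $\pi$ is inverted.

Elements of $P$ can be evaluated at $\xi=(\xi_1,\dots,\xi_n)$.
Indeed, let $E$ be the $Q$-subalgebra of $Q\otimes_RK'$ generated by $R'$ and the $\xi_i$.
The equations
\[
\xi_i^m+z_{i1}\xi_i^{m-1}+\dots+z_{im}=0
\]
show that $E$ is finite over $Q$, hence complete for the adic topology coming from $Q$, and that $\xi_i$ is topologically nilpotent in $E$ for $i>r$.
So for $f\in P$ the series $f(\xi)$ converges in $E$, and we can write
\[
f(\xi)=\sum_ae_af_a,\qquad f_a\in Q[1/\pi].
\]
We call the $f_a$ the \emph{coefficients} of $f(\xi)$.
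Let $I^{\mathfrak c}$ be an ideal of $Q$ such that $I^{\mathfrak c}Q[1/\pi]$ is generated by the $f_a$ for $f\in I$.
The \emph{dilated Weil restriction} of $\X'$ is
\[
\Dil\X'=\Spf D,\qquad D=Q/I^{\mathfrak c}.
\]

\begin{remark}
In \cite{FT} the equations are written with denominators, in the variables $\pi^{-\lambda}w_{ia}$.
Different ways of clearing denominators change $D$ only by $\pi$-torsion, which every homomorphism to a $K$-algebra kills.
Our arguments apply to each such choice and to each $\lambda$ as above.
\end{remark}

\begin{proposition}\label{prop:weil}
The space $\big(\Dil\X'\big)^\beth$ represents $\Res(\X')^\beth$.
\end{proposition}

\begin{proof}
Let $B$ be a $K$-affinoid algebra.
For $\varphi\in\Hom_R(Q,B)$, let $\varphi'\colon Q\otimes_RK'\to B'$ be its $K'$-linear extension, and put $b_i=\varphi'(\xi_i)$.
Writing $b_i=\sum_ae_ab_{ia}$ with $b_{ia}\in B$, we have
\[
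\varphi(z_{ij})=c_j(b_i),\qquad\varphi(w_{ia})=\pi^\lambda b_{ia}.
\]
Thus $\varphi$ is determined by $b=(b_1,\dots,b_n)$, and a tuple $b\in(B')^n$ arises in this way if and only if, at every point of $\calM(B)$,
\begin{enumerate}
\item[(i)] $|c_j(b_i)|\le1$ for $i\le r$ and $|c_j(b_i)|<1$ for $i>r$, for all $j$;
\item[(ii)] $|\pi^\lambda b_{ia}|\le1$ for all $i$ and $a$.
\end{enumerate}
By Lemma~\ref{lem:roots}, condition (i) holds if and only if $b$ satisfies \eqref{eq:bounds} on $\calM(B')$.
In that case (ii) is automatic, because
\[
\pi^\lambda b_{ia}=\sum_{\sigma\in G}\sigma(\pi^\lambda e_a^*)\,\sigma(b_i)
\]
and $\pi^\lambda e_a^*\in R'$.

As $E$ is a finite $Q$-module, $\varphi'$ is continuous on $E$.
Hence $f(b)=\varphi'(f(\xi))=\sum_ae_a\varphi(f_a)$ for $f\in P$, and $\varphi$ kills $I^{\mathfrak c}$ if and only if $f(b)=0$ for all $f\in I$.
So $\varphi\mapsto b$ is a bijection from $\Hom_R(D,B)$ to $(\X')^\beth(B')$, functorial in $B$.
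We conclude by \eqref{eq:points}, since both functors in the statement satisfy gluing.
\end{proof}

\section{Fixed loci}\label{sec:fixed}

We turn to fixed loci, first on a formal scheme and then on the Weil restriction of a base change.
\medskip

If $G$ acts on an object $Z$ of a category, the \emph{fixed locus} $Z^G$ is the functor $S\mapsto\Hom(S,Z)^G$, or the object that represents it.
Let $G$ act by $R$-automorphisms on $\W=\Spf A$, where $A$ is special.
A homomorphism out of $A$ is $G$-invariant exactly when it kills all the elements $\sigma(a)-a$.
So $\W^G$ is the formal spectrum of the quotient of $A$ by these elements, which is again special, and \eqref{eq:points} gives
\begin{equation}\label{eq:fixed}
(\W^G)^\beth(B)=\Hom_R(A,B)^G=\W^\beth(B)^G
\end{equation}
for every $K$-affinoid algebra $B$.

Now let $X$ be a $K$-analytic space.
The group $G$ acts on $\Res X'$ by conjugating morphisms $S'\to X'$.
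Under the identification
\[
\Hom_{K'}(S',X')=\Hom_K(S',X)
\]
this is the action through $S'$.
The next proposition thus says that $\big(\Res X'\big)^G$ is represented by $X$.

\begin{proposition}\label{prop:morphisms}
Let $S$ and $X$ be $K$-analytic spaces.
Every $G$-invariant $K$-morphism $f\colon S'\to X$ factors uniquely through $p\colon S'\to S$.
\end{proposition}

\begin{proof}
If $S=\calM(B)$ and $X$ are affinoid, this is the equality $(B')^G=B$.
In general, two factorizations agree on points because $p$ is surjective.
Locally on $S$ they therefore land in a common affinoid domain of $X$, so they are equal by the affinoid case.
It follows that local factorizations glue.
We may thus assume that $S=\calM(B)$, and it suffices to cover $S$ by finitely many affinoid domains $U$ such that $f(p^{-1}(U))$ lies in an affinoid domain of $X$.

The affinoid space $S'$ has a finite covering by affinoid domains, each of which is mapped by $f$ into an affinoid domain of $X$.
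We may take it to be the rational covering $\Omega_1,\dots,\Omega_N$ defined by some $g_1,\dots,g_N\in B'$.
Set $h_{lj}=c_j(g_l)^{m!/j}\in B$.
By Lemma~\ref{lem:roots}, for all $l$ and all $s\in S$,
\[
\max_j|h_{lj}(s)|=\max_{s'\in p^{-1}(s)}|g_l(s')|^{m!}.
\]
So the $h_{lj}$ have no common zero, and they define a rational covering $(U_{lj})$ of $S$.
If $s\in U_{lj}$, the same equality shows that the maximum of $|g_\nu(s')|$, over all $\nu$ and all $s'\in p^{-1}(s)$, is attained with $\nu=l$.
Hence the fiber $p^{-1}(s)$ meets $\Omega_l$.
Since $f$ is constant on this fiber, we obtain $f(p^{-1}(U_{lj}))\subset f(\Omega_l)$, as required.
\end{proof}

\section{The descent theorem}\label{sec:descent}

We can now prove the main result.
For $K'|K$ tamely ramified and $X$ separated, it is \cite[Theorem~5.1]{FT}.
\medskip

Let $\X'$ be a model of $X'=X\otimes_KK'$.
As in \cite{FT}, an action of $G$ on the formal $R$-scheme $\Dil\X'$ is \emph{compatible} with the Galois action on $X'$ if it induces the action described in Section~\ref{sec:fixed} on the generic fiber $\Res X'$.

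\begin{theorem}\label{thm:descent}
Let $K'|K$ be a finite Galois extension with group $G$, and let $X$ be a $K$-analytic space such that $X'=X\otimes_KK'$ is semi-affinoid.
Let $\X'$ be an affine model of $X'$, and suppose that $\Dil\X'$ carries an action of $G$ compatible with the Galois action on $X'$.
Then
\[
\bigg(\Big(\Dil\X'\Big)^G\bigg)^\beth\cong\Big(\Res X'\Big)^G\cong X.
\]
In particular, $X$ is semi-affinoid.
\end{theorem}

\begin{proof}
Set $\W=\Dil\X'$.
For every $K$-affinoid algebra $B$, equation \eqref{eq:fixed}, Proposition~\ref{prop:weil} together with the compatibility of the actions, and Proposition~\ref{prop:morphisms} give in turn bijections
\[
(\W^G)^\beth(B)\cong\W^\beth(B)^G\cong X'(B')^G\cong X(B).
\]
They are functorial in $B$, and $X'(B')^G$ is by definition the set of $B$-points of $\big(\Res X'\big)^G$.
\end{proof}

The same argument gives equations for $X$ when the action is only known after inverting $\pi$.

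\begin{corollary}\label{cor:equations}
Let $\Spf A$, with $A=P/I$, be a model of $X'$, and suppose that $G$ preserves the subring $A[1/\pi]$ of $\mathcal O(X')$.
Choose $g_{\sigma i}\in P[1/\pi]$ inducing the function $\sigma(x_i)$ on $X'$.
Then $X$ is the closed subspace of $\big(\Dil\Spf A\big)^\beth$ defined by the coefficients of the elements $\sigma(\xi_i)-g_{\sigma i}(\xi)$ of $Q\otimes_RK'$.
In particular, $X$ is semi-affinoid.
\end{corollary}

\begin{proof}
By the proof of Proposition~\ref{prop:weil}, the $B$-points of this subspace are the tuples $b\in X'(B')$ with $\sigma(b_i)=g_{\sigma i}(b)$ for all $\sigma$ and $i$.
These are the equivariant morphisms $\calM(B')\to X'$, which form $X(B)$ by Proposition~\ref{prop:morphisms}.
Clearing denominators in the equations exhibits $X$ as the generic fiber of a closed formal subscheme of $\Spf D$.
\end{proof}

\begin{remark}
If $X'$ is reduced, then $A[1/\pi]$ is the ring of all bounded analytic functions on $X'$, by a theorem of Kappen and Martin \cite[Appendix]{Martin}, so the hypothesis of Corollary~\ref{cor:equations} holds automatically.
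Passing to a Galois closure, we see that a reduced space which becomes semi-affinoid over a finite separable extension is semi-affinoid.
For non-reduced spaces, analytic morphisms need not respect the rings $A[1/\pi]$; see \cite[\S2]{Martin}.
We make no claim about a non-reduced space for which no model satisfies the hypothesis of Theorem~\ref{thm:descent} or of Corollary~\ref{cor:equations}.
Such a space is not covered by \cite[Theorem~5.1]{FT} either, although the corollary drawn from it there is worded without the hypothesis on the action.
\end{remark}

\section{Forms of annuli}\label{sec:annuli}

We finish with a direct proof of \cite[Theorem~8.1]{FT}, for all tame Galois extensions as in \cite{Chapuis}.
Of the previous results it uses only Proposition~\ref{prop:morphisms}.
\medskip

An open, semi-open, or closed \emph{annulus} over $K'$ is the generic fiber of $\Spf A$, where $A$ is the quotient of
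\[
R'[[x,y]],\qquad R'\{x\}[[y]],\qquad\text{or}\qquad R'\{x,y\}
\]
by $xy-\varpi^e$, for some integer $e>0$.
It is the domain $|\varpi|^e<|x|<1$ of the affine line, with zero, one, or both inequalities made weak.
Let $J$ be the ideal of definition $(\varpi,x,y)$, $(\varpi,y)$, or $(\varpi)$ of $A$, respectively.
Laurent expansion shows that $A$ consists of the functions with $|f|\le1$ everywhere, and $J$ of those with $|f|<1$ everywhere.
By the theory of Newton polygons (see \cite[\S9.7.1]{BGR}), every invertible function has the form $ax^\nu(1+h)$, with $a\in K'^\times$, $\nu\in\mathbb Z$, and $h\in J$.

Let $V$ be a $K$-analytic space such that $V'$ is this annulus, and let $\sigma\in G$.
The function $\sigma(x)$ is invertible, and $|\sigma(x)|$ has the same range as $|x|$.
Hence $\sigma(x)$ equals $a_\sigma x(1+h_\sigma)$ or $a_\sigma y(1+h_\sigma)$, with $a_\sigma\in R'^\times$ and $h_\sigma\in J$.
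The first case occurs exactly when $\sigma$ \emph{fixes the branches}, that is, preserves each of the minimal primes $(x)$ and $(y)$ of $A/\varpi A$.

A \emph{fractional annulus} over $K$ is a domain $|\pi|^\beta<|T|<|\pi|^\alpha$ of the affine line, with $\alpha<\beta$ rational and with either inequality possibly weak.

\begin{theorem}\label{thm:annuli}
Assume that $K'|K$ is tamely ramified.
Let $V$ be a $K$-analytic space such that $V'$ is an annulus whose branches are fixed by every element of $G$.
Then $V$ is isomorphic to a fractional annulus.
\end{theorem}

\begin{proof}
For $\sigma\in G$, consider the character $\psi_\sigma\colon K'^\times\to k'^\times$ sending $b$ to the residue class of $\sigma(b)/b$.
The equality $\psi_\sigma=\psi_\tau$ means that $\sigma\tau^{-1}$ lies in the wild inertia group, which is trivial because $K'|K$ is tame \cite[II, \S9]{Neukirch}.
Distinct characters are linearly independent, so there is $b\in K'^\times$ such that $u=\sum_\sigma a_\sigma\,\sigma(b)/b$ is a unit of $R'$.
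The $G$-invariant function $t=\sum_\sigma\sigma(bx)$ then satisfies
\[
t=bu\,x(1+h)\qquad\text{for some }h\in J.
\]
The substitution $x\mapsto x(1+h)$, $y\mapsto y(1+h)^{-1}$ induces the identity on $\bigoplus_\ell J^\ell/J^{\ell+1}$, so it is an automorphism of the complete ring $A$.
Therefore $t$ defines an isomorphism $V'\to U'$, where $U$ is a fractional annulus over $K$ with radii $|b\varpi^e|$ and $|b|$.
This isomorphism is equivariant because $t$ is invariant.
By Proposition~\ref{prop:morphisms}, it and its inverse descend to mutually inverse morphisms between $V$ and $U$.
\end{proof}

\end{document}
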